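\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,booktabs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{idea}{Idea}
\newtheorem{prob}[idea]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\e}{\operatorname{e}}
\renewcommand{\d}{\mathrm{d}}
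\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sslash}{/\mkern-6mu/}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\voa}{vertex operator algebra}

\begin{document}

\title[Orbifolds of WZW Models]{Computing Orbifolds of\\Wess-Zumino-Witten Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galindo, Lentner and M\"oller determined the braided $\Z_2$-crossed category of twisted modules of a lattice \voa{} under a lift of $-\id$. We determine the braided $G$-crossed category, and hence the modular tensor category of the orbifold, for every finite automorphism group $G$ of every WZW model, that is, of every conformal extension of a tensor product of integrable affine and lattice \voa{}s. The answer involves only untwisted modules.

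The main tool applies to all strongly rational \voa{}s. The crossed categories of all finite subgroups of a compact symmetry group $K$ come from a single $3$-cochain on $BK$, whose coboundary is prescribed by the level of the currents. For arbitrary finite groups of inner automorphisms this gives explicit tensor products and associators. We also show by an example that the ribbon twists alone cannot identify the crossed extension in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let a finite group $G$ act on a strongly rational \voa{} $\V$. The twisted modules form a braided $G$-crossed extension $\Rep^G(\V)$ of $\cB=\Rep(\V)$, whose equivariantisation is the modular tensor category $\Rep(\V^G)$ \cite{McR21}. By \cite{ENO10,DN21}, the action of $G$ on $\cB$ determines this extension up to a class in $H^3(G,\C^\times)$. To compute the orbifold one has to find that class.

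Galindo, Lentner and M\"oller proposed to find it from the ribbon twist, and to pass between different \voa{}s by condensation. Their main theorem \cite[Theorem~8.1]{GLM24a} identifies $\Rep^G(\V_L)$ with a category constructed in \cite{GLM24b} when all inner products in the lattice $L$ are even and $G\cong\Z_2$ lifts $-\id$. They also treat odd discriminant forms and outline the case of other involutions. Further classes of orbifolds of pointed \voa{}s are studied in \cite{GR24}, and the reflection of the Heisenberg conformal net in \cite{Mar26}.

We remove the restrictions on both the group and the \voa{}. The group may be any finite group of automorphisms, inner or outer, and $\V$ may be any WZW model. This class contains all lattice \voa{}s and all simple affine \voa{}s of positive integral level, and it is closed under tensor products and conformal extensions. In particular, $\cB$ need not be pointed.

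The difficulty is that a twist is attached to a single group element, while $H^3(G,\C^\times)$ is usually not detected on cyclic subgroups. We get around this in two steps.

\begin{idea}\label{idea_1}
Embed $G$ into a compact group $K$ of automorphisms whose identity component is generated by currents, and treat all finite subgroups of $K$ at once. If two $3$-cycles of finite subgroups are homologous in $BK$, then the values of the associators on them differ by a computable Chern-Simons term.
\end{idea}

\begin{idea}\label{idea_2}
Replace $G$ by a Sylow subgroup and $\V$ by a conformal subalgebra with more symmetries, chosen so that $H_3(BK)$ is generated by cyclic subgroups of $K$. These need not lie in $G$, and they need not act on $\V$. Then return to $\V$ by condensation.
\end{idea}

To state the result, recall that the extensions with a given action correspond to $3$-cochains $\nu$ with $\d\nu=o$, where the obstruction cocycle $o$ is computed from $\cB$. The cochain $\nu$ multiplies the associator, and only its values on $3$-cycles matter. We show that $o$ extends to $BK$. An element $g$ of finite order defines a $3$-cycle $z_g$. If $z$ is a $3$-cycle of a finite subgroup $G<K$ and $w$ is a $4$-chain in $BK$ with $\partial w=z-\sum_iz_{g_i}$, then the cochain $\nu_G$ of the category of twisted modules satisfies
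\begin{equation}\label{eq_main}
\boxed{\;\nu_G(z)=o(w)\,\e(\ell[w])\prod_i\mu(g_i).\;}
\end{equation}
Here $\ell[w]$ is the level of the currents evaluated on $w$, and $\mu(g)$ is a modular multiplier of twined characters of untwisted modules, given by \eqref{eq_mu}. Our main result is that this formula reaches all orbifolds of WZW models.

\begin{thm*}[Theorem~\ref{thm_WZW}]
Let $\V$ be a WZW model and $G<\Aut(\V)$ finite. Every Sylow subgroup $P$ of $G$ stabilises a conformal subalgebra $\cU=L_k(\g)\otimes\V_M$ for which \eqref{eq_main} determines $\Rep^P(\cU)$ completely. The category $\Rep^G(\V)$ is the unique extension of $\Rep(\V)$ with the given action whose restriction to each $P$ is the condensation of $\Rep^P(\cU)$ by $\V$.
\end{thm*}

For inner automorphisms neither the multipliers nor the WZW hypothesis are needed.

\begin{thm*}[Theorem~\ref{thm_inner}]
Let $\V$ be any strongly rational \voa{} and $G$ any finite group of inner automorphisms. Then $\Rep^G(\V)\cong\bigoplus_{g\in G}\Rep(\V)$, with tensor product and associator given explicitly by the simple currents of $\V$ and the level.
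\end{thm*}

That the level should govern such orbifolds has been expected since \cite{DW90}; see \cite{Hen16} for the role of $H^4(BK,\Z)$ in the classification of chiral WZW models. Kac and Todorov \cite{KT97} computed modular data for non-exceptional inner orbifolds of affine and lattice algebras. For connected $K$, the relation between $o$ and the level appears in the physics literature \cite{CHJ22}. The rigorous result closest to Idea~\ref{idea_1} is due to Bischoff and Karmakar \cite{BK26}. For the loop group net of a simple, simply connected compact group they identify the anomaly with the level, also by restricting to a torus. Detection of anomalies on cyclic subgroups was used for holomorphic lattice orbifolds in \cite{GK19}.

\subsection{Extended Outline}

Section~\ref{sec_ENO} recalls the classification of crossed extensions at the level of cochains. Section~\ref{sec_hom} contains the topology. We recover the homology of $BK$ from finite subgroups, and we exhibit a class of groups, called tame, for which cyclic subgroups generate $H_3(BK)$.

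In Section~\ref{sec_CS} we prove Idea~\ref{idea_1} (Theorem~\ref{thm_CS}), and in Section~\ref{sec_inner} we apply it to inner automorphisms. There we also give two actions of $\Z_5^3$ on one \voa{} that are conjugate element by element, but whose orbifolds have $745$ and $15625$ irreducible modules.

In Section~\ref{sec_mult} we define the multipliers and prove \eqref{eq_main}. As a check, we recover the sign in \cite[Theorem~8.1]{GLM24a}. Section~\ref{sec_WZW} carries out Idea~\ref{idea_2} and extends the result to cosets.

There are two limitations. First, the untwisted category with its group action is an input. For outer automorphisms we specify the extension within the construction of \cite{ENO10}, and we do not tabulate its associators in a basis as \cite{GLM24b} does. Second, outside the WZW class our results may leave a finite ambiguity for outer automorphisms (see Problem~\ref{prob_rest}).

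\subsection{Notation}

We work over $\C$ and write $\e(x)=e^{2\pi\mathrm{i}x}$ and $\Z_n=\Z/n\Z$. Equivariantisation is denoted by $\cC\sslash G$. Chains and cochains are normalised, and homology is integral unless coefficients are shown. For a compact Lie group $K$ with identity component $K_0$, the nerve $NK$ of the underlying abstract group is regarded as a subcomplex of the singular complex of $BK$.

If $g$ has order $n$, the cycle $z_g\coloneqq\sum_{j=0}^{n-1}[g|g^j|g]$ generates $H_3(\langle g\rangle)$ and is homologous to $z_{g^{-1}}$. For a cocharacter $y\colon\UU(1)\to K$ we let $[y]\in H_4(BK)$ be the image of the fundamental class of $\C\mathrm{P}^2\subset B\UU(1)$. The classes $[y]$, for the cocharacters of a maximal torus, span $H_4(BK,\Q)$.

\subsection{Preliminaries}\label{sec_prel}

A \voa{} $\V$ is \emph{strongly rational} if it is rational, $C_2$-cofinite, simple, self-contragredient and of CFT-type. Then $\Rep(\V)$ is modular with twist $\e(L_0)$ \cite{Hua08}. An automorphism $g$ acts on $\Rep(\V)$ by $g_*(M,Y_M)=(M,Y_M(g^{-1}\cdot,z))$.

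For finite $G<\Aut(\V)$, the orbifold $\V^G$ is strongly rational, $\Rep^G(\V)$ is a braided $G$-crossed extension inducing this action, and $\Rep^G(\V)\sslash G\cong\Rep(\V^G)$. This is proved in \cite{CM16,McR21} for solvable $G$, and \cite{Rie26} supplies the general case. We need the latter only for the existence of $\Rep^G(\V)$ when $G$ is not solvable. The crossed ribbon twist is again given by $\e(L_0)$ \cite[Lemma~7.1]{GLM24a}. If $G$ acts nonfaithfully, $\Rep^G(\V)$ denotes the pullback from the image of $G$.

A \emph{compact symmetry group} of $\V$ is a compact Lie group $K$ acting continuously by automorphisms, together with a $K$-equivariant Lie algebra homomorphism $\operatorname{Lie}(K)\to\V_1$ such that $\operatorname{Lie}(K)$ acts by the corresponding zero modes. The group of \emph{inner} automorphisms, generated by the $e^{u_0}$ for $u\in\V_1$, is connected reductive with Lie algebra $\V_1$ \cite[Sections~5--8]{Mas14}. Hence each of its finite subgroups lies in a connected compact symmetry group.

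A cocharacter $y$ of $K$ acts by $y(\e(s))=\e(su_0)$ for a current $u\in\V_1$. Put $\ell(y)=\langle u,u\rangle/2$, where $u_1u=\langle u,u\rangle\mathbf{1}$. This is an invariant quadratic form, so there is a unique class $\ell\in H^4(BK,\C)$ with $\langle\ell,[y]\rangle=\ell(y)$ for all $y$. We call it the \emph{level}.

A \emph{WZW model} is a strongly rational \voa{} $\V$ whose conformal vector lies in the subalgebra generated by $\V_1$. By \cite[Theorem~5]{Mas14}, it has a canonical conformal subalgebra
\begin{equation}\label{eq_Mason}
L_k(\g)\otimes\V_L\subset\V.
\end{equation}
Here $\g=[\V_1,\V_1]$ is semisimple, $k$ is a tuple of positive integers, and $L$ is a positive-definite, even lattice spanning the centre of $\V_1$. Both factors are stable under $\Aut(\V)$.

\section{Crossed Extensions and Cochains}\label{sec_ENO}

Throughout this section, $\cB$ is a modular tensor category. An \emph{extension} with a given action of $G$ on $\cB$ is a braided $G$-crossed extension of $\cB$, together with an identification of the induced action on $\cB$ with the given one. Equivalences of extensions must restrict to the identity $G$-functor on $\cB$.

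\subsection{The Obstruction Cocycle}\label{sec_obs}

Let $\Gamma$ be the finite group of isomorphism classes of invertible objects of $\cB$. The double braiding identifies $\Gamma$ with the group of tensor automorphisms of $\id_\cB$. Let $\sA$ be the nerve of the categorical group of braided autoequivalences of $\cB$. Its universal cover is a $K(\Gamma,2)$. Let $\sP$ be the nerve of the categorical $2$-group of invertible $\cB$-module categories.

We use the following form of \cite[Theorems~1.1 and~7.12, Sections~5.4 and~8]{ENO10}; see also \cite[Section~8]{DN21}. The map $\sP\to\sA$ is, up to homotopy, a principal fibration with fibre $K(\C^\times,3)$. An action of a finite group $G$ is a map $NG\to\sA$, and the extensions with this action correspond to the homotopy classes of its lifts to $\sP$.

Concretely, choose for each edge of $\sA$ an invertible module category inducing it, for each $2$-simplex a compatible tensor product functor, and for each $3$-simplex an associator. The pentagon then fails on each $4$-simplex by a scalar. This defines a cocycle $o\in Z^4(\sA,\C^\times)$, whose pullbacks we also denote by $o$. Lifts of a map to $\sA$ correspond to $3$-cochains $\nu$ with $\d\nu=o$, up to coboundaries. For an action of $G$, the corresponding extension
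\[
\cC(G,\nu)
\]
is obtained by multiplying the chosen associators by $\nu$. This construction commutes with pullback, and it also makes sense for infinite abstract groups (cf.\ \cite{JPR23}).

For $\alpha\in Z^3(G,\C^\times)$, the extension $\cC(G,\nu\alpha)$ is the twist $\cC^\alpha=\cC\boxtimes_G\Vect_G^\alpha$ of $\cC=\cC(G,\nu)$, where $\boxtimes_G$ is the degreewise Deligne product. For finite $G$, twisting is a simply transitive action of $H^3(G,\C^\times)$. Since this group injects into the product over the Sylow subgroups, \emph{an extension is determined by its restrictions to the Sylow subgroups}.

\subsection{Twists for Cyclic Groups}\label{sec_twist}

Let $G=\langle g\rangle$ have order $n$, and let $\cC$ be an extension admitting a spherical structure that extends the one of $\cB$. This holds for $\Rep^G(\V)$ and all its twists. Two such spherical structures differ by a character $G\to\{\pm1\}$.

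A simple object $X\in\cC_g$ has $n$ equivariant structures, and their ribbon twists in $\cC\sslash G$ differ by $n$-th roots of unity. Their common $n$-th power $t_X$ is independent of the spherical structure. For a twisted module of conformal weight $h$ it equals $\e(nh)$.

\begin{lem}\label{lem_twist}
Twisting $\cC$ by $\alpha$ multiplies every $t_X$ by $\alpha(z_g)^{-1}$.
\end{lem}
\begin{proof}
As $t_X$ is multiplicative under $\boxtimes_G$, it suffices to treat $\Vect_G^\alpha$. An equivariant structure on $\C_g$ turns the crossed braiding into scalars $\beta_j\colon\C_{g^j}\otimes\C_g\to\C_g\otimes\C_{g^j}$, and the twist is $\beta_1$. The hexagon identity reads $\beta_{j+1}=\beta_j\beta_1\alpha(g,g^j,g)$. The product over $j$ gives $\beta_1^n\alpha(z_g)=1$.
\end{proof}

\section{Compact Lie Groups and Their Finite Subgroups}\label{sec_hom}

This section is purely topological and group-theoretic.

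\subsection{Homology from Finite Subgroups}

The first lemma is a stable element theorem of the kind proved by Feshbach \cite{Fes79,Fes87}. We derive it from his double coset formula.

\begin{lem}\label{lem_colim}
For a compact Lie group $K$ and $i>0$, the natural map
\[
\colim_PH_i(P,\Q/\Z)\longrightarrow H_i(BK,\Q/\Z)
\]
is bijective. The colimit is over the subgroups $P<K$ of prime-power order, with inclusions and conjugations by elements of $K$ as morphisms.
\end{lem}
\begin{proof}
Write $h(K)=H_i(BK,\Q/\Z)$. For finite $K$ this is the stable element theorem of Cartan and Eilenberg. We may therefore take the colimit over all finite subgroups. Call it $E$, with natural map $\kappa\colon E\to h(K)$.

Let $T$ be a maximal torus with torsion subgroup $T_\infty$ and normaliser $N$ in $K$. Since $T/T_\infty$ is a rational vector space, it has a complement in $N/T_\infty$, and every finite subgroup of $N/T_\infty$ is $T$-conjugate into this complement. The preimage $N_\infty$ of the complement is locally finite. The map $BT_\infty\to BT$ is an isomorphism on homology with coefficients in $\Q/\Z$, so $h(N_\infty)=h(N)$ by the Serre spectral sequence. As $h(N_\infty)$ is the direct limit over the finite subgroups of $N_\infty$, we obtain a map $u\colon h(N)\to E$. For every finite $H<N$ the composite $h(H)\to h(N)\to E$ is the canonical map, because $H$ is $T$-conjugate into $N_\infty$.

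The manifold $K/N$ has Euler characteristic $1$. Hence the Becker-Gottlieb transfer $t\colon h(K)\to h(N)$ satisfies $\kappa ut=\id$. Now let $G<K$ be finite, and decompose $K/N$ into equivariant cells $G/H_j\times D^{d_j}$. By the double coset formula \cite[Theorem~II.11]{Fes79}, the composite $h(G)\to h(K)\to h(N)$ is $\sum_j(-1)^{d_j}\gamma_j\tr^G_{H_j}$, where $\tr^G_{H_j}$ is the transfer and $\gamma_j$ is induced by a conjugation of $H_j$ into $N$. For $x\in h(G)$ we have $u\gamma_j\tr^G_{H_j}(x)=[G:H_j]\,x$ in $E$. Since $\sum_j(-1)^{d_j}[G:H_j]=1$, we get $ut\kappa=\id$.
\end{proof}

For finite $P$, the boundary map identifies $H_4(P,\Q/\Z)$ with $H_3(P)$. Let $g=\e(1/n)\in\UU(1)$, and let $x$ be a rational $4$-chain of $\langle g\rangle$ with $\partial x=z_g$. For every cocharacter $y$,
\begin{equation}\label{eq_lens}
y_*x=[y]/n\quad\text{in }H_4(BK,\Q/\Z).
\end{equation}
Indeed, put $f(g^j)=j/n$ for $0\le j<n$. Then $c_1^2\in H^4(B\UU(1),\Z)$ restricts to $\d f\cup\d f$, whose value on $x$ is $(f\cup\d f)(z_g)=1/n$.

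\subsection{Tame Groups}

Only the condition on $H_3$ in the next definition will be applied later. The other two make the class closed under products.

\begin{defi}
A compact Lie group $K$ is \emph{tame} if $H_1(BK)$ and $H_2(BK)$ are generated by classes from elementary abelian $2$-subgroups, and $H_3(BK)$ by classes from finite cyclic subgroups.
\end{defi}

To prove that $K$ is tame, it suffices to generate these three groups by the images of tame groups under homomorphisms to $K$.

\begin{prop}\label{prop_tame}
The following groups are tame:
\begin{enumerate}[label=(\alph*)]
\item elementary abelian $2$-groups and finite dihedral groups,
\item products of tame groups,
\item the symmetric groups $S_n$, and the wreath products $K\wr S_n$ for tame $K$,
\item the group $\Aut(\kk)$ for a compact simple Lie algebra $\kk$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Every class in $H^3(\Z_2^n,\C^\times)$ is $(-1)^f$ for a cubic form $f\in H^3(\Z_2^n,\F_2)$. If the class vanishes on all cyclic subgroups, then $f$ vanishes as a function on $\F_2^n$. So $f$ is a sum of terms $a^2b+ab^2=\mathrm{Sq}^1(ab)$, and the class is trivial. Dually, cyclic subgroups generate $H_3(\Z_2^n)$.

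Let $D=\Z_m\rtimes\Z_2<\OO(2)$ be dihedral. Reflections generate $H_1(D)$. The group $H_2(D)$ is $0$ for odd $m$ and $\Z_2$ for even $m$. In the latter case it is generated by the torus class of the diagonal subgroup $\Z_2^2$, on which $w_2$ is nonzero. The same class generates $H_2(B\OO(2))=\Z_2$. In total degree $3$, the spectral sequence of the semidirect product has the terms $H_3(\Z_2)$, $H_3(\Z_m)$ and $H_2(\Z_2,\Z_m)=\Z_m/2\Z_m$. The first two come from cyclic subgroups. The last is the image of the corresponding term for $\Z\rtimes\Z_2=\Z_2*\Z_2$. That term consists of permanent cycles, and $H_3(\Z_2*\Z_2)$ comes from the two free factors.

(b) For tame $K$, the group $H_1(BK)$ is an $\F_2$-vector space with a basis of involutions. In degrees at most $3$, the mixed terms of the K\"unneth formula are $H_1\otimes H_1$, $H_1\otimes H_2$, $H_2\otimes H_1$ and $\operatorname{Tor}(H_1,H_1)$. By naturality they all come from elementary abelian $2$-subgroups.

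(c) Consider $E^2_{p,q}=H_p(S_n,H_q(BK^n))$ for $n\ge2$ and $p+q\le3$. The terms with $p=0$ come from $K^n$, and those with $q=0$ from $S_n$. Writing $H_q=H_q(BK)$, we have
\[
H_1(BK^n)=\operatorname{Ind}_{S_{n-1}}^{S_n}H_1,\quad
H_2(BK^n)=\operatorname{Ind}_{S_{n-1}}^{S_n}H_2\oplus\operatorname{Ind}_{S_2\times S_{n-2}}^{S_n}(H_1\otimes H_1).
\]
By Shapiro's lemma, the contributions induced from $S_{n-1}$ come from the subgroup $K\times S_{n-1}$, whose spectral sequence degenerates. There remains $H_1(S_2\times S_{n-2},H_1\otimes H_1)$. Let $(a_i)$ be a basis of $H_1$ consisting of involutions. The summands spanned by $a_i\otimes a_j$ and $a_j\otimes a_i$ with $i\neq j$ come from $K^2\times S_{n-2}$. Those spanned by $a_i\otimes a_i$ come from $(\langle a_i\rangle\wr S_2)\times S_{n-2}$. In both subgroups these classes are permanent cycles, because $p=1$. As $\Z_2\wr S_2$ is dihedral, (a) and (b) show that $K\wr S_n$ is tame if $S_n$, $S_{n-1}$ and $S_{n-2}$ are.

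This settles $n=2$. Hence the Sylow $2$-subgroups of symmetric groups are tame, being products of iterated wreath products of $S_2$. The only odd torsion in $H_i(S_n)$ for $i\le3$ is a $\Z_3$ in degree $3$, which comes from a $3$-cycle \cite{Nak61}. So all $S_n$ are tame, and (c) follows.

(d) Here $K=K_0\rtimes O$, where $O\in\{1,S_2,S_3\}$ is the group of diagram automorphisms. Put $\pi=\pi_1(K_0)$. Since $\pi_2(K_0)=0$, the Hurewicz theorem gives $H_q(BK_0)=0,\pi,0$ for $q=1,2,3$. As the extension splits and $H_2(O)=0$,
\begin{equation}\label{eq_Aut}
H_1(BK)=H_1(O),\quad H_2(BK)=H_0(O,\pi),\quad H_3(BK)=H_3(O)\oplus H_1(O,\pi).
\end{equation}
Every element of $\pi$ is represented by a cocharacter. A Chevalley involution extends this cocharacter to a homomorphism $\OO(2)\to K$, so $H_2(BK)$ is covered by (a).

It remains to treat $H_1(O,\pi)$ for $O\ne1$. Let $\varsigma\in O$ be an involution. If $O=S_3$, then $\pi$ is a $2$-group, so in all cases $H_1(O,\pi)$ is a quotient of $H_1(\langle\varsigma\rangle,\pi)=\pi^\varsigma/(1+\varsigma)\pi$. A nonzero element of $\pi^\varsigma$ is represented by a unique dominant minuscule coweight, which is therefore fixed by $\varsigma$. So $H_1(O,\pi)$ is generated by images of $H_3(B(\langle\varsigma\rangle\times\UU(1)))=\Z_2^2$. This group is generated by the cycles of $(\varsigma,1)$ and $(\varsigma,-1)$, as one sees by pairing them modulo $2$ with $a^3$ and $ac_1$, where $a$ generates $H^1(\langle\varsigma\rangle,\F_2)$.
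\end{proof}

Isometry groups of lattices need not be tame. Their Sylow subgroups can, however, be enlarged to tame groups of rational isometries. The proof adapts Roquette's reduction for representations of $p$-groups \cite{Roq58} to quadratic spaces.

\begin{lem}\label{lem_Roquette}
Let $E$ be a positive-definite rational quadratic space. Every finite $p$-subgroup $P<\OO(E)$ lies in a finite tame subgroup of $\OO(E)$.
\end{lem}
\begin{proof}
We induct on $\dim E$. If $E$ is reducible, it splits orthogonally and we use Proposition~\ref{prop_tame}(b). If $E$ is an orthogonal sum of $n>1$ subspaces permuted transitively by $P$, then $P<P_1\wr S_n$, where $P_1$ is the image of the stabiliser of one summand, and we use (c). Assume that neither case occurs.

The isotypic components of $E$ for a normal subgroup are orthogonal and permuted by $P$, so there is only one. Hence all abelian normal subgroups of $P$ are cyclic. By \cite[Theorem~5.4.10]{Gor80}, $P$ is cyclic, dihedral, generalised quaternion or semidihedral. Let $\zeta$ generate a cyclic normal subgroup of index at most $2$, equal to $P$ if $P$ is cyclic. Then $E$ is a vector space over the cyclotomic field $F=\Q(\zeta)$.

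A dihedral $P$ is tame. If $P$ is cyclic, then $E=Fv$, and $xv\mapsto\bar xv$ is an isometry. Together with $P$ it generates a dihedral group or a group of order at most $2$.

The other two cases are impossible. In the quaternion case, every $b\in P\setminus\langle\zeta\rangle$ satisfies $b^2=-1$, so $\langle v,bv\rangle=0$ for all $v$. Thus $E=Fv\perp Fbv$ for $v\neq0$, and $P$ permutes the summands. In the semidihedral case there is an involution $b$ with $b\zeta b=-\zeta^{-1}$. For an eigenvector $v$ of $b$ we have $E=Fv$ and
\[
\langle v,\zeta^jv\rangle=\langle bv,b\zeta^jv\rangle=(-1)^j\langle v,\zeta^jv\rangle.
\]
So $E=\Q(\zeta^2)v\perp\zeta\Q(\zeta^2)v$, and again $P$ permutes the summands.
\end{proof}

\section{Idea~\ref{idea_1}: Crossed Extensions Versus Currents}\label{sec_CS}

Let $\V$ be strongly rational, $\cB=\Rep(\V)$, and $K$ a compact symmetry group. We compare the extensions $\Rep^G(\V)$ for the different finite subgroups $G<K$.

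\subsection{The Action of a Compact Symmetry Group}

\begin{lem}\label{lem_extend}
The map $NK\to\sA$ given by the action of $K$ on $\cB$ extends to the singular complex of $BK$.
\end{lem}
\begin{proof}
Zero modes preserve the finite-dimensional weight spaces of a module $M$, so they integrate to an action of the universal cover $\tilde K_0$. By the commutator formula, every intertwining operator satisfies $x\mathcal{Y}(m,z)x^{-1}=\mathcal{Y}(xm,z)$ for $x\in\tilde K_0$. Hence $x^{-1}\colon M\to\bar x_*M$ is a tensor natural isomorphism, where $\bar x$ is the image of $x$ in $K$. These isomorphisms are multiplicative in $x$ and equivariant under conjugation by $K$. So the action of $K$ factors through the categorical group $\mathcal{K}$ of the crossed module $\tilde K_0\to K$.

Give $\mathcal{K}$ either the discrete or the Lie topology. In both cases the only nontrivial homotopy groups of $B\mathcal{K}$ are $\pi_1=K/K_0$ and $\pi_2=\ker(\tilde K_0\to K)$, and the comparison map is a weak equivalence. With the Lie topology, $B\mathcal{K}$ receives a map from $BK$ extending the one from $NK$. This gives the extension up to homotopy, and the homotopy extension property makes it strict.
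\end{proof}

Fix any such extension, either for the given action or for an isomorphic one. Then $o$ becomes a singular $4$-cocycle on $BK$. Fix also a cocycle $\ell$ representing the level. By Chern-Weil theory, every class in $H^4(BK,\C)$ vanishes on $NK$ \cite[Appendix]{Mil83}. So there is a complex $3$-cochain $r$ on $NK$ with $\d r=\ell$. Its restriction to a finite subgroup is unique up to coboundaries.

\subsection{Main Statement}

\begin{thm}\label{thm_CS}
There is a $3$-cochain $\nu$ on $BK$ with $\d\nu=o\cdot\e(\ell)$ such that
\[
\Rep^G(\V)\cong\cC(G,\nu\e(-r))
\]
for every finite subgroup $G<K$. It is unique up to coboundaries.
\end{thm}
\begin{proof}
By Section~\ref{sec_obs} it suffices to treat subgroups $P$ of prime-power order. We first construct a cochain for some unspecified level, and then compare it with the twisted modules.

\emph{Step 1: a trial level.} The torsion of $H_4(BK)$ is the image of $H_5(BK,\Q/\Z)$. By Lemma~\ref{lem_colim} it is generated by the images of the groups $H_4(P)$. The cocycle $o$ is trivial on these, because $\Rep^P(\V)$ exists. As $H_4(BK)$ is finitely generated, there are a complex $4$-cocycle $\ell'$ and a $3$-cochain $\nu'$ on $BK$ with $\d\nu'=o\cdot\e(\ell')$. Choose $r'$ on $NK$ with $\d r'=\ell'$. Then $\cC'=\cC(K,\nu'\e(-r'))$ is an extension for the abstract group $K$.

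\emph{Step 2: the discrepancy.} Define $\alpha_P\in H^3(P,\C^\times)$ by $\Rep^P(\V)\cong(\cC'|_P)^{\alpha_P}$. These classes are compatible with restriction. For $k\in K$, the action functor $k_*$ of $\cC'$ is a crossed braided equivalence $\cC'|_P\to\cC'|_{kPk^{-1}}$. Transport of structure along $k$ is a crossed braided equivalence $\Rep^P(\V)\to\Rep^{kPk^{-1}}(\V)$. Both restrict to the same equivariant functor $k_*$ on $\cB$, so the $\alpha_P$ are also compatible with conjugation. Viewed as characters of $H_3(P)=H_4(P,\Q/\Z)$, they assemble by Lemma~\ref{lem_colim} to a character
\[
\alpha\colon H_4(BK,\Q/\Z)\longrightarrow\C^\times.
\]

\emph{Step 3: the torus.} We claim that $\alpha$ pulls back to $\e(\ell'-\ell)$ on $H_4(BK,\Q)$. Let $T$ be a maximal torus, and pull all data back along $\phi\colon T\to K$, $t\mapsto t^{|\Gamma|}$. The map $BT\to\sA$ is then based null-homotopic, since it factors through $K(\Gamma,2)$ and its class in $H^2(BT,\Gamma)$ is a multiple of $|\Gamma|$. So it has a null-homotopic lift to $\sP$. In other words, there is a cochain $\nu_0$ on $BT$ with $\d\nu_0=o$ that yields the crossed category $\cB\boxtimes\Vect_H$ for every finite group $H$ mapping to $T$. Write $\nu'=\nu_0\e(b)$ with a complex cochain $b$. Then $\d b-\ell'$ is an integral cocycle on $BT$, cohomologous to $-\ell'$ over $\C$.

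Let $y_0$ be a cocharacter of $T$, let $y=\phi\circ y_0$, and let $n$ be a prime power. The group $H=\langle g\rangle$ with $g=\e(1/n)$ acts on $\V$ through $y$. The pullback of $\cC'$ to $H$ is $\cB\boxtimes\Vect_H^\xi$ with $\xi=\e(b-r')$. With $x$ as in \eqref{eq_lens},
\[
\xi(z_g)=\e\bigl((\d b-\ell')(x)\bigr)=\e\bigl(-\langle\ell',[y]\rangle/n\bigr).
\]
By Lemma~\ref{lem_twist}, the invariants $t$ of the simple objects of degree $g$ in $\Rep^H(\V)$ are therefore the numbers
\[
\theta_X^n\,\e\bigl(\langle\ell',[y]\rangle/n\bigr)\,\alpha([y]/n)^{-1},\qquad X\in\cB\text{ simple},
\]
where $\theta_X$ is the twist of $X$.

We know one of these objects. If $u$ is the current of $y$, then Li's operator $\Delta(\pm u/n,z)$ deforms $\V$ into an irreducible $g$-twisted module, on which $L_0$ is replaced by $L_0\pm u_0/n+\ell(y)/n^2$ \cite[Proposition~5.4]{Li96}. As $u_0$ has integral eigenvalues, this module has $t=\e(\ell(y)/n)$. Hence the character $\chi=\alpha\cdot\e(\ell-\ell')$ of $H_4(BK,\Q)$ satisfies $\chi([y]/n)=\theta_X^n$ for some $X$.

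By Vafa's theorem there is an $m>0$ with $\theta_X^m=1$ for all $X$. The elements $[y]/n$ generate $H_4(BK,\Q)$ as a group, so $\chi^m=1$. This group is divisible, so $\chi=1$, as claimed.

\emph{Step 4: conclusion.} Consider the exact sequence
\[
H_4(BK)\to H_4(BK,\Q)\to H_4(BK,\Q/\Z)\to H_3(BK)\to H_3(BK,\Q)=0.
\]
By Step~3, $\e(\ell'-\ell)$ is trivial on $H_4(BK)$. So $o\cdot\e(\ell)$ is a coboundary, and we may repeat the argument with $\ell'=\ell$ and $r'=r$. Now $\alpha$ is trivial on $H_4(BK,\Q)$, so it factors through $H_3(BK)$ and is represented by a $3$-cocycle on $BK$. The product of this cocycle with $\nu'$ is the required $\nu$. It is unique because the groups $H_3(P)$ generate $H_3(BK)$, by Lemma~\ref{lem_colim} and the exact sequence.
\end{proof}

Thus a single element of a torsor over the finite group $\Hom(H_3(BK),\C^\times)$ governs the orbifolds by all finite subgroups of $K$.

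For computations we eliminate $\nu$ and $r$. Let $w$ be a $4$-chain in $BK$ with $\partial w=\sum_iz_i$, where $z_i$ is a $3$-cycle of a finite subgroup $G_i$. Choose rational $4$-chains $x_i$ of $G_i$ with $\partial x_i=z_i$ and put
\[
\ell[w]\coloneqq\Bigl\langle\ell,w-\sum_ix_i\Bigr\rangle.
\]
This depends neither on the $x_i$ nor on the cocycle representing the level. For finite $G<K$, let $\nu_G$ denote a cochain with $\Rep^G(\V)\cong\cC(G,\nu_G)$.

\begin{cor}\label{cor_Stokes}
In this situation, $\prod_i\nu_{G_i}(z_i)=o(w)\e(\ell[w])$.
\end{cor}
\begin{proof}
We have $\nu(\partial w)=o(w)\e(\ell(w))$ and $r(z_i)=\ell(x_i)$.
\end{proof}

\section{Example: Inner Orbifolds}\label{sec_inner}

For connected $K$ we have $H_3(BK)=0$, so no ambiguity remains. In this section we write out the resulting category.

\subsection{Tensor Products and Associators}

Choose invertible objects $J_a$, $a\in\Gamma$, and isomorphisms $J_a\otimes J_b\cong J_{a+b}$. Their braidings and associators are then given by an abelian $3$-cocycle $(\sigma,\omega)$. Choose a set-theoretic section $s\colon K\to\tilde K$ of the universal cover with $s(1)=1$. The element $s(h)^{-1}s(g)^{-1}s(gh)$ acts on $\cB$ as a tensor automorphism of the identity. It is therefore the double braiding with $J_{\lambda(g,h)}$ for a unique $\lambda(g,h)\in\Gamma$.

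The $2$-cocycle $\lambda$ on $NK$ is induced by the obstruction to lifting a $K$-bundle to $\tilde K$, so it extends to a singular cocycle on $BK$. Fix such an extension. For a $4$-simplex, write $ijk$ for the value of $\lambda$ on the face with vertices $i,j,k$, and put
\begin{equation}\label{eq_o}
o=\frac{\omega(012,023,034)\,\omega(234,012,024)\,\omega(123,134,014)}
{\sigma(234,012)\,\omega(012,234,024)\,\omega(234,124,014)\,\omega(123,013,034)}.
\end{equation}

\begin{thm}\label{thm_inner}
Let $\V$ be strongly rational and $G$ a finite subgroup of a connected compact symmetry group $K$. Then $\Rep^G(\V)\cong\bigoplus_{g\in G}\cB$ with tensor product
\[
X_g\otimes Y_h=(X\otimes Y\otimes J_{\lambda(g,h)})_{gh}.
\]
The associator of $X_g,Y_h,Z_k$ is the inverse braiding $c_{Z,J_{\lambda(g,h)}}^{-1}$, followed by $\nu_G(g,h,k)$ times the chosen isomorphism
\[
J_{\lambda(g,h)}\otimes J_{\lambda(gh,k)}\cong J_{\lambda(h,k)}\otimes J_{\lambda(g,hk)},
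\]
and the braiding of $Y_1$ past $X_g$ is $c_{Y,X}$. Here $\nu_G$ is any $3$-cochain with
\[
\nu_G(\partial w)=o(w)\e(\ell[w])
\]
for all $4$-chains $w$ in $BK$ with boundary in $NG$, and $o$ is given by \eqref{eq_o}.
\end{thm}

These data determine the $G$-action and the remaining braidings \cite{ENO10,DN21}. The category is a zesting of $\cB\boxtimes\Vect_G$ in the sense of \cite{DGP22}, and the point of the theorem is to say which zesting occurs.

\begin{proof}
The maps $s(g)^{-1}\colon M\to g_*M$ identify the action with one whose functors are all the identity. Its classifying map is $\lambda\colon NK\to K(\Gamma,2)\subset\sA$, which we have extended to $BK$. Accordingly, in any extension the component of degree $g$ is free over $\cB$ on an invertible object $E_g$ whose double braiding with $M\in\cB$ is $s(g)^{-1}$. The double braiding of $E_g\otimes E_h$ is $s(h)^{-1}s(g)^{-1}$, so $E_g\otimes E_h\cong J_{\lambda(g,h)}\otimes E_{gh}$.

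Write $X_g=X\otimes E_g$, and move objects of $\cB$ to the left using their braiding. This gives the stated tensor product. In a triple product, $Z$ is moved past $E_{gh}$ for one bracketing and past $J_{\lambda(g,h)}\otimes E_{gh}$ for the other, which gives the stated associator up to a scalar. We may therefore use these formulae, with scalar $1$, as the choices of Section~\ref{sec_obs} on $K(\Gamma,2)$.

To compute $o$, evaluate the pentagon on four unit objects. Its two paths from $(J_{012}\otimes J_{023})\otimes J_{034}$ to $(J_{234}\otimes J_{124})\otimes J_{014}$ are the scalars
\[
\nu_{0123}\nu_{0134}\nu_{1234}\,\frac{\omega(123,013,034)}{\omega(123,134,014)}
\]
and
\[
\nu_{0234}\nu_{0124}\,\frac{\omega(012,023,034)\,\omega(234,012,024)}{\omega(012,234,024)\,\sigma(234,012)\,\omega(234,124,014)}.
\]
So the pentagon reads $\d\nu=o$ with $o$ as in \eqref{eq_o}. Corollary~\ref{cor_Stokes} gives the formula for $\nu_G$. Since $H_3(BK)=0$, it prescribes $\nu_G$ on all cycles, and hence up to coboundaries.
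\end{proof}

\begin{ex}\label{ex_sc}
If $K$ is simply connected, take $\lambda=0$, so that $o=1$. Then $\ell$ is integral and $\Rep^G(\V)\cong\cB\boxtimes\Vect_G^\alpha$, where $\alpha=\e(-r)$ corresponds to $-\ell|_G$ under $H^3(G,\C^\times)\cong H^4(G,\Z)$. For instance, if $G<\operatorname{SU}(n)$ meets the centre trivially, then
\[
\Rep\bigl(L_k(\mathfrak{sl}_n)^G\bigr)\cong\Rep\bigl(L_k(\mathfrak{sl}_n)\bigr)\boxtimes\bigl(\Vect_G^{kc_2}\sslash G\bigr),
\]
where $c_2$ is the second Chern class of the $G$-module $\C^n$.
\end{ex}

\subsection{Twists Do Not Suffice}

The next example shows that the conformal weights of the twisted modules cannot replace the ambient group $K$.

\begin{prop}\label{prop_counter}
There are two faithful actions of $G=\Z_5^3$ on $\V_{E_8}\otimes\V_{E_8}$ such that each element of $G$ acts by conjugate automorphisms, but the orbifolds have $745$ and $15625$ irreducible modules.
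\end{prop}
\begin{proof}
The compact group $E_8$ has a subgroup $G\cong\Z_5^3$ for which the flat bundle on the $3$-torus given by a basis of $G$ has Chern-Simons invariant of order $5$ \cite{BFM02}. By Example~\ref{ex_sc}, $\Rep^G(\V_{E_8})=\Vect_G^\alpha$, and the alternating trilinear form $\psi$ obtained by evaluating $\alpha$ on $3$-tori is nontrivial.

Let $g$ act on the tensor square by $g\otimes g$ or by $g\otimes g^{-1}$. These automorphisms are conjugate, since $-1$ lies in the Weyl group of $E_8$. The trilinear forms of the two actions are $\psi^2$ and $\psi\psi^{-1}=1$. The irreducible modules of degree $g$ correspond to the irreducible projective representations of $G$ whose commutator form is, up to inversion, the contraction of the trilinear form with $g$. For the first action and $g\ne1$, this form has radical $\langle g\rangle$. So there are $125+124\cdot5=745$ modules for the first action and $125^2$ for the second.
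\end{proof}

\section{Multipliers of Twined Characters}\label{sec_mult}

We now compute $\nu_{\langle g\rangle}(z_g)$ from untwisted modules. For holomorphic $\V$, this is the familiar relation between the anomaly and the multiplier of a twined character (see, e.g., \cite{GPRV13}). In general the numbers $t_X$ vary with $X$, and we use a formulation that requires no matching of abstract objects with twisted modules.

\subsection{Cyclic Groups}

Let $\V$ be strongly rational of central charge $c$, and let $G=\langle g\rangle<\Aut(\V)$ have order $n$. An object $Y$ of $\cB\sslash G$ is an untwisted module with a compatible $G$-action. Put $\ch_Y(\tau)=\tr_{Y^G}\e(\tau(L_0-c/24))$, and extend this linearly to the complexified Grothendieck group $R$ of $\cB\sslash G$. Let $V^j\in\Rep(G)\subset\cB\sslash G$ correspond to the $\e(j/n)$-eigenspace of $g$ on $\V$, and put $v=\sum_j\e(j/n)[V^j]\in R$. Then
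\[
\ch_v(\tau)=\tr_\V g\e(\tau(L_0-c/24))\not\equiv0.
\]

Choose any extension $\cC=\cC(G,\nu)$. Let $S$ and $T$ be the $S$-matrix and the matrix of twists of $\cC\sslash G$, and put $v_\cC=S^{-1}T^nSv$. The \emph{multiplier} of $g$ is
\begin{equation}\label{eq_mu}
\mu(g)\coloneqq\nu(z_g)\,\e(-nc/24)\,\frac{\ch_{v_\cC}(\tau)}{\ch_v\bigl(\tau/(1-n\tau)\bigr)}.
\end{equation}

\begin{prop}\label{prop_mu}
The vector $v_\cC$ lies in $R$, and $\mu(g)=\nu_G(z_g)$. In particular, $\mu(g)$ is independent of $\tau$ and $\cC$.
\end{prop}
\begin{proof}
The double braiding of $V^j$ with an object of degree $g^i$ is $\e(\pm ij/n)$, with a fixed sign. So $Sv$ is supported on the simple objects of one degree $g'\in\{g,g^{-1}\}$, with coefficients proportional to their dimensions. These objects are the pairs $(X,\varphi)$ of a simple $X\in\cC_{g'}$ and an equivariant structure $\varphi$. The coefficient of a simple object $Y$ in $v_\cC$ is therefore
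\[
\frac{n}{\dim(\cC\sslash G)}\sum_X\dim(X)\,t_X\sum_\varphi s\bigl(Y^*,(X,\varphi)\bigr),
\]
where $s$ is the trace of the double braiding. Changing $\varphi$ by a character of $G$ multiplies $s$ by the value of that character on $\deg(Y)^{\pm1}$. So the inner sum vanishes unless $\deg Y=1$, and $v_\cC\in R$.

For $\deg Y=1$, the double braiding is composed of the crossed braidings of $X$ and $Y^*$ and the equivariant structure of $Y^*$. Its trace is thus unchanged when $\cC$ is twisted by a normalised cocycle $\alpha$. A change of spherical structure multiplies both $s$ and $\dim(X)$ by the same sign, and has no effect. By Lemma~\ref{lem_twist} we get $v_{\cC^\alpha}=\alpha(z_g)^{-1}v_\cC$. Hence \eqref{eq_mu} is independent of $\cC$.

Now take $\cC=\Rep^G(\V)$. By \cite{Zhu96,Hua08}, the characters of $\V^G$ transform under $\tau\mapsto\tau+1$ by $\e(-c/24)T$, and under $\tau\mapsto-1/\tau$ by $S$, up to a scalar and charge conjugation. Neither of these affects $S^{-1}T^nS$. Therefore $\ch_{v_\cC}(\tau)=\e(nc/24)\ch_v(\tau/(1-n\tau))$, which proves the claim.
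\end{proof}

\begin{ex}
Let $L$ have rank $d$ and only even inner products, and let $g$ lift $-\id$. The two extensions $\cC_\varepsilon$, $\varepsilon=\pm1$, of \cite{GLM24b} have $t_X=\varepsilon\e(d/8)$ for all $X$, so $v_{\cC_\varepsilon}=\varepsilon\e(d/8)v$. Moreover, $\ch_v(\tau)=(\eta(\tau)/\eta(2\tau))^d$, which is multiplied by $\e(d/24)$ under $\tau\mapsto\tau/(1-2\tau)$. Thus
\[
\mu(g)/\nu(z_g)=\varepsilon\e(-d/12+d/8-d/24)=\varepsilon.
\]
So $\Rep^G(\V_L)\cong\cC_{+1}$, which is \cite[Theorem~8.1]{GLM24a}.
\end{ex}

\subsection{Subgroups of Tame Groups}

\begin{thm}\label{thm_tame}
Let $\V$ be strongly rational and $K<\Aut(\V)$ a tame compact symmetry group. For every finite $G<K$ and every $3$-cycle $z$ of $G$, there are elements $g_i\in K$ of finite order and a $4$-chain $w$ in $BK$ with $\partial w=z-\sum_iz_{g_i}$. For any such choice, \eqref{eq_main} holds. These values determine $\Rep^G(\V)=\cC(G,\nu_G)$.
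\end{thm}
\begin{proof}
The $g_i$ and $w$ exist because the cycles $z_g$ generate the finite group $H_3(BK)$. Formula \eqref{eq_main} is Corollary~\ref{cor_Stokes} combined with Proposition~\ref{prop_mu}. A $\C^\times$-valued cochain is determined up to coboundaries by its values on cycles.
\end{proof}

\section{Idea~\ref{idea_2}: Orbifolds of WZW Models}\label{sec_WZW}

It remains to reduce an arbitrary orbifold of a WZW model to Theorem~\ref{thm_tame}.

\subsection{Conformal Extensions}

Let $\cU\subset\V$ be a $G$-stable conformal inclusion of strongly rational \voa{}s. Then $\V$ is a $G$-equivariant commutative algebra in $\Rep(\cU)$. For an extension $\cC$ of $\Rep(\cU)$, the $G$-local $\V$-modules in $\cC$ form an extension $\cC_\V^\loc$ of $\Rep(\V)$, the \emph{condensation} \cite[Theorem~5.1]{GLM24a} (see also \cite{BJLP19}). Since $\V$ has trivial degree,
\begin{equation}\label{eq_condtwist}
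(\cC^\alpha)_\V^\loc\cong(\cC_\V^\loc)^\alpha.
\end{equation}
The following fact underlies \cite[Section~8]{GLM24a}. We include a proof that allows $G$ to act nonfaithfully on $\cU$.

\begin{lem}\label{lem_cond}
As extensions, $\Rep^G(\V)\cong\Rep^G(\cU)_\V^\loc$.
\end{lem}
\begin{proof}
Let $A$ be a commutative algebra with $G$-action in $\cD=\Rep(\cU^G)$. Call an $A$-module $(M,\rho)$ $g$-twisted if $\rho\circ(g\otimes\id)\circ c_{M,A}\circ c_{A,M}=\rho$. Form the direct sum over $g$ of these categories, with the tensor product $\otimes_A$, the action that precomposes $\rho$ with $g^{-1}$, and the crossed braiding induced from $\cD$. For $A=\cU$ this is $\Rep^G(\cU)$ by \cite{McR21}. For $A=\V$ it is $\Rep^G(\V)$ by the same result, because twisted $\V$-modules are local over $\V^G$, and $\cD_{\V^G}^\loc\cong\Rep(\V^G)$ as braided categories \cite{CKM24}.

A $\V$-module in $\cD$ is the same as a $\V$-module in the category $\cD_\cU$ of $\cU$-modules, and the relative tensor products agree. The crossed braiding of $\Rep^G(\cU)$ is induced from $\cD$, so the $G$-locality condition in degree $g$ is the condition of being $g$-twisted. The actions and braidings on both sides are induced by the same data in $\cD$.
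\end{proof}

\subsection{Main Statement}

\begin{thm}\label{thm_WZW}
Let $\V$ be a WZW model with canonical subalgebra \eqref{eq_Mason}, and let $G<\Aut(\V)$ be finite.
\begin{enumerate}[label=(\alph*)]
\item For every Sylow subgroup $P<G$ there is a sublattice $M\subset L$ of finite index such that $P$ stabilises $\cU=L_k(\g)\otimes\V_M$ and acts on it through a tame compact symmetry group $K<\Aut(\cU)$.
\item We have $\Rep^P(\V)\cong\cC(P,\nu_P)_\V^\loc$, where $\nu_P$ is pulled back from the image of $P$ in $K$ and is given on all cycles by formula \eqref{eq_main} for $\cU$.
\item $\Rep^G(\V)$ is the unique extension of $\Rep(\V)$ with the given action and these restrictions, and $\Rep(\V^G)$ is its equivariantisation.
\end{enumerate}
If $\V_1$ is semisimple, then (a) and (b) hold with $G$ in place of $P$.
\end{thm}
\begin{proof}
(a) Choose a $G$-stable compact real form of $\g$. Its level-preserving automorphisms form a compact symmetry group $K_\g$ of $L_k(\g)$ that contains the image of $G$. Collecting the simple ideals of equal type and level, we get $K_\g=\prod_i\Aut(\kk_i)\wr S_{n_i}$. This group is tame by Proposition~\ref{prop_tame}, which settles the semisimple case.

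The group $P$ preserves the centre $L\otimes_\Z\C$ of $\V_1$. So it acts on $L$ by isometries and maps each vector $e^a\in\V_L$ to a multiple of $e^{ga}$. On $2L$ the twisted group algebra is commutative, so we may normalise $e^ae^b=e^{a+b}$ there. Then $ge^a=\eta_g(ga)e^{ga}$ for a $1$-cocycle $\eta$ of $P$ with values in $\Hom(2L,\C^\times)$.

Under the isomorphism $2L\cong2|P|L$, restricting a character to $2|P|L$ amounts to raising it to the power $|P|$. Hence the restriction of $\eta$ is a coboundary. After rescaling the $e^a$ by a character, we have $ge^a=e^{ga}$ for all $a\in2|P|L$.

By Lemma~\ref{lem_Roquette}, the image of $P$ lies in a finite tame group $W<\OO(L\otimes_\Z\Q)$. Let $M$ be the intersection of the $W$-translates of $2|P|L$. Then $W$ acts on $\V_M$ by permuting the $e^a$, and this extends the action of $P$. The group $K=K_\g\times W$ is tame by Proposition~\ref{prop_tame}(b).

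Part (b) follows from Theorem~\ref{thm_tame} applied to $\cU$, together with Lemma~\ref{lem_cond}. Part (c) follows from Sections~\ref{sec_obs} and~\ref{sec_prel}.
\end{proof}

The gluing in (c) is constructive. Take any extension $\cC$ for $G$ and one Sylow subgroup $P$ for each prime. Let $\alpha_P$ be the class by which the category in (b) differs from $\cC|_P$, and choose integers $m_P$ with $\sum_Pm_P[G:P]=1$. Then
\[
\Rep^G(\V)\cong\cC^\alpha,\qquad\alpha=\prod_P\operatorname{cor}_P^G(\alpha_P)^{m_P}.
\]
The functions entering the multipliers are built from twining characters of affine Lie algebras \cite{FSS96} and from theta and eta functions.

\begin{ex}
Let $\V=L_k(\g)$ with $\g$ simple, and $K=\Aut(\kk)$ for a compact real form $\kk$. By \eqref{eq_Aut}, the group $H_3(BK)$ is as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
$\g$ & $H_3(BK)$\\
\midrule
$A_1$, $B_l$, $C_l$, $E_7$, $E_8$, $F_4$, $G_2$ & $0$\\
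$A_{2l}$, $D_{2l}$ $(l\ge3$ for type $D)$, $E_6$ & $\Z_2$\\
$A_{2l+1}$ $(l\ge1)$, $D_{2l+1}$ & $\Z_2^2$\\
$D_4$ & $\Z_6$\\
\bottomrule
\end{tabular}
\end{center}
So at each level, at most two multipliers determine the orbifolds by all finite automorphism groups simultaneously.
\end{ex}

\subsection{Cosets and Other Vertex Operator Algebras}

Condensation can also be read backwards.

\begin{cor}
Let $\cU\otimes\cU'\subset\V$ be a conformal inclusion of strongly rational \voa{}s, and let a finite group $G<\Aut(\V)$ stabilise both factors. Then $\Rep^G(\cU')$ is the unique extension $\cC'$ of $\Rep(\cU')$ with the given action such that
\[
\bigl(\Rep^G(\cU)\boxtimes_G\cC'\bigr)_\V^\loc\cong\Rep^G(\V).
\]
In particular, it is determined by Theorem~\ref{thm_WZW} if $\cU$ and $\V$ are WZW models.
\end{cor}
\begin{proof}
Restricting $\Rep^{G\times G}(\cU\otimes\cU')=\Rep^G(\cU)\boxtimes\Rep^G(\cU')$ to the diagonal and applying Lemma~\ref{lem_cond} shows that $\Rep^G(\cU')$ has this property. By \eqref{eq_condtwist}, none of its nontrivial twists has it.
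\end{proof}

For a general strongly rational $\V$, Theorem~\ref{thm_CS} and Proposition~\ref{prop_mu} determine $\nu$ up to a character of the quotient of $H_3(BK)$ by the classes $z_g$. If $\V_1=0$, the currents give no information, and our methods do not determine this character.

\begin{prob}\label{prob_rest}
Determine $\Rep^G(\V)$ when $\V_1=0$ and $H_3(\Aut(\V))$ is not generated by cyclic subgroups.
\end{prob}

\end{document}
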